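\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{ass}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\w}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ls}{\lesssim}
\newcommand{\m}{\mathsf m}

\title{On the minimax estimation of the jump coefficient\\ of a self-exciting jump-diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a scalar diffusion whose jumps are driven by an unobserved Hawkes process, and which is observed at $n$ times with step $\Delta$. Amorino, Dion-Blanc, Gloter and Lemler left open whether the jump function can be estimated without knowing the jump times. We show that it can, and we find the minimax rate. For periodic coefficients of regularity $s$, this rate is
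$$(n\Delta)^{-s}+n^{-s/(2s+1)}+(\Delta/n)^{s/(2s+3)},$$
with no logarithmic factor, uniformly over all steps below a constant. In particular the step may be fixed. The drift, the volatility and the Hawkes parameters are all unknown. The minimax rate for the volatility is the sum of the last two terms. The proof rests on a stability inequality, uniform in $\Delta$, which also shows that the whole model is identified at a fixed step. When $n\Delta^2\le1$, an explicit estimator reaches the same rates in the original model on the real line.

\medskip\noindent Jump diffusion, Hawkes process, Jump coefficient, Minimax rate, Low frequency\\
AMS: 62G05, 62M05, 60G55
\end{abstract}

\section{Introduction}

This work concerns the process introduced by Dion, Lemler and L\"ocherbach \cite{DLL},
\begin{equation}\label{model}
dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t+a(X_{t^-})\,dN_t,
\end{equation}
where $W$ is a Brownian motion and $N$ is an independent Hawkes process with intensity $\lambda$. The data are the values $X_{t_i}$ at the times $t_i=i\Delta$, $0\le i\le n$, and the time horizon is $T=n\Delta$. We ask how well the jump function $a$ and the volatility $\sigma^2$ can be estimated from these data alone.

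\subsection{Motivation and state of the art}

In the neuronal reading of \eqref{model}, $X$ is a membrane potential and $N$ counts the spikes of the surrounding neurons \cite{DL}. The function $a$ describes the effect of one spike. One would like to learn it without recording the other neurons.

The drift was estimated in \cite{DL}. Amorino, Dion-Blanc, Gloter and Lemler \cite{ADGL} then estimated $\sigma^2$ with squared risk $n^{-2s/(2s+1)}+\Delta^{4\beta-1}$, where $s$ is the regularity and $\beta<1/2$. They also estimated $\sigma^2+a^2\,\E[\lambda\mid X=\cdot\,]$, with squared risk close to $T^{-2s/(2s+1)}+\Delta$, as Schmisser \cite{Sch} had done for $\sigma^2+a^2$ with L\'evy jumps. Their route from there to $a$ needs the jump times and comes without a rate. They state the estimation of $a$ from $X$ alone as an open question. Their later work \cite{ADGL2} treats the invariant density from a continuous record. We know of no minimax result for $a$, even when $N$ is a Poisson process.

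At high frequency, jumps can be detected by Mancini's thresholding \cite{Man}. Cl\'ement, Delattre and Gloter \cite{CDG} proved that each jump is then recovered with an optimal error of order $\sqrt\Delta$. For diffusions without jumps, the volatility has rate $n^{-s/(2s+1)}$ at high frequency \cite{Hof} and $n^{-s/(2s+3)}$ at a fixed step \cite{GHR}. Chorowski \cite{Cho} built one estimator for both situations. The fixed-step methods of \cite{GHR,Cho,NS} use the spectral structure of a reversible Markov process, whereas here $X$ is neither reversible nor Markov. For Markov jump-diffusions at a fixed step, \cite{KSJ} gives conditions for posterior consistency, without rates.

\subsection{Main contribution}

Our main result is Theorem \ref{th:minimax}. Over a class of periodic models with $a$ bounded away from zero, the minimax squared risk for $a$ is of order
\begin{equation}\label{rate}
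T^{-2s}+n^{-2s/(2s+1)}+(\Delta/n)^{2s/(2s+3)}
\end{equation}
for all $\Delta\le\Delta_0$ and $T\ge1$. When $\Delta\to0$ and $T\to\infty$, this is of smaller order than $T^{-2s/(2s+1)}+\Delta$.

Each term has a simple origin. There are about $T$ jumps, so their starting points leave gaps of size $1/T$. This gives the first term, as in noiseless regression \cite{KK}. Each jump is measured with variance $\Delta$, so the effective sample size is $T/\Delta=n$. This gives the second term. Below the scale $\sqrt\Delta$, the Brownian motion blurs the starting points, and the third term is the price of undoing this blur.

The difficulty is to remove all the discretization bias. At a fixed step, jumps cannot be detected reliably, and their times between two observations depend on the latent intensity. We therefore match a few empirical measures with their exact expectations. Theorem \ref{th:stab} shows that these expectations determine all the parameters, with a Lipschitz bound that is uniform in $\Delta$. The coarse features of $a$ are read from the sizes of the large increments. Its fine features are read from the distribution of their \emph{end points}. Passing from such a stability inequality to a rate is a standard scheme in inverse problems, see for example \cite{NS}.

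\subsection{Plan of the paper}

Section \ref{s:frame} sets the assumptions. Sections \ref{s:high} and \ref{s:all} give the estimators for $\Delta\le n^{-1/2}$ and for $\Delta\ge n^{-1/2}$. Section \ref{s:minimax} states the minimax theorem and Section \ref{s:disc} discusses its limits. The main proofs are in Section \ref{s:proofs}, and the technical lemmas are proved in Appendix \ref{s:app}.

\section{Framework and Assumptions}\label{s:frame}

\subsection{The Hawkes process}

As in \cite{ADGL} the kernel is exponential. With $\eta=(\zeta,c,\alpha)$ and $\lambda(y)=\zeta+cy$, the intensity is
$$\lambda_t=\lambda(Y_{t^-}),\qquad Y_t=\int_{(-\infty,t]}e^{-\alpha(t-u)}\,dN_u .$$
For $c=0$ the process is Poisson and $\alpha$ plays no role. We therefore compare parameters through
$$d(\eta,\tilde\eta)=|\zeta-\tilde\zeta|+|c-\tilde c|+(c+\tilde c)|\alpha-\tilde\alpha| .$$
We write $N(t,t']$ for the number of jumps in $(t,t']$ and $(\F_t)$ for the filtration of $(X,N)$. We call $(t_i,t_{i+1}]$ the $i$-th \emph{cell} and set $\Delta_iX=X_{t_{i+1}}-X_{t_i}$.

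\subsection{Model Assumptions}

The minimax theory is developed in the following class.

\begin{ass}[Periodic model]\label{a:per}
An integer $s\ge9$ and a constant $L\ge4$ are given. The parameter $\theta=(b,\sigma,a,\eta)$ belongs to the set $\Theta$ defined by:
\begin{enumerate}
\item $b,\sigma,a$ are $1$-periodic, and $\|b\|_{C^{s-1}},\|\sigma\|_{C^s},\|a\|_{C^s}\le L$;
\item $\sigma\ge1/L$, $\ 1/L\le a\le1-1/L$ and $1+a'\ge1/L$;
\item $\zeta,\alpha\in[1/L,L]$ and $0\le c\le(1-1/L)\alpha$.
\end{enumerate}
The process $(X\bmod1,Y)$ is stationary, and $X_0\in[0,1)$.
\end{ass}

A periodic $a$ without zeros can be given values in $(0,1)$ by a reflection and a change of scale. The condition on $a'$ makes the jump map $g(x)=x+a(x)$ a diffeomorphism; compare \cite{CDG}. The high-frequency estimator also works in the original model.

\begin{ass}[Model on the real line]\label{a:line}
The process $N$ is the sum of the components of an $M$-dimensional exponential Hawkes process, Assumptions 1--3 of \cite{ADGL} hold, and $\inf\sigma>0$. In particular $b,\sigma,a$ are Lipschitz, $b,\sigma$ are $C^2$, $|a|$ and $\sigma$ are bounded by some $L$, the process $(X,\lambda)$ is stationary and exponentially $\beta$-mixing, and $\lambda$ has all moments. Near the point $x$ of estimation, $a$ and $\sigma$ are $C^s$ for an integer $s\ge2$, and $a(x)\ne0$.
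\end{ass}

Assumption \ref{a:per} is in force unless we say otherwise. The constants $C$ and $\Delta_0$, and those implied by $\ls$ and $\asymp$, then depend only on $(s,L)$. We always take $\Delta\le\Delta_0$, with $\Delta_0$ small enough.

\subsection{Ergodicity and moments}

Let $\T=\R/\mathbb Z$, with Fourier basis $(e_j)$. We write $\|\cdot\|$ for the norm of $L^2(\T)$, $\|\cdot\|_r$ for that of the Sobolev space $H^r(\T)$, and $\|\cdot\|_{L^p}$ for norms of random variables. Set
$$v=\sigma^2/2,\qquad A=v\partial^2+b\partial,\qquad S_t=e^{tA},\qquad Jf=f\circ g .$$
Given $N$, the process $X$ is Markov. If the jumps in $(t,t']$ occur at $u_1<\dots<u_k$, its transition operator is
$$U_{t,t'}=S_{u_1-t}\,J\,S_{u_2-u_1}\cdots J\,S_{t'-u_k}.$$
Stars denote adjoints in $L^2(\T)$.

\begin{lemma}\label{l:op}
There is $B=B(L)\ge e$ such that, for $0<t'-t\le1$, both $U=U_{t,t'}$ and $U=U_{t,t'}^*$ satisfy
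$$\|Uf\|_{r'}\le B^{k+1}(t'-t)^{-(r'-r)/2}\|f\|_r,\qquad-7\le r\le r'\le7 .$$
\end{lemma}

Let $P_t$ be the semigroup of $(X\bmod1,Y)$, and let $p_t$ be the density of $X_t\bmod 1$ given $N$. For a function $G$, put $\pi_G=\E[G(Y_0)p_0]$. Thus $\pi:=\pi_1$ is the invariant density of $X$, and $\pi_\lambda$ is this density weighted by the intensity.

\begin{lemma}\label{l:erg}
There are $\kappa,\tau_0\in(0,1/10)$, depending only on $L$, such that the following holds with $V(y)=e^{2\kappa y}$.
\begin{enumerate}
\item $\E V(Y_0)^4\le C$, and $|P_tF-\E F(X_0,Y_0)|\le Ce^{-t/C}V$ whenever $|F|\le V$.
\item $\E[B^{100N(0,10\tau_0]}\mid\F_0]\le Ce^{\kappa Y_0}$, and $\P(N(0,t]>Ct)\le Ce^{-t}$.
\item $\|p_t\|_7\le CB^{N(t-\tau_0,t]}$. Also $\|\pi_G\|_7\le C$ if $|G|\le V$, and $\pi,\pi_\lambda\ge1/C$.
\end{enumerate}
\end{lemma}

We group the cells into \emph{blocks} of $q=\lceil\tau_0/\Delta\rceil$ cells, of duration $\tau=q\Delta\in[\tau_0,2\tau_0]$. By the first point, the process is exponentially $\beta$-mixing, uniformly on $\Theta$. Let $F$ be a functional of the path on three consecutive blocks, and let $F_l$ be its shift by $l$ blocks. The moment inequality for mixing sequences \cite{Yok} gives
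\begin{equation}\label{ros}
\Big\|\sum_{l=1}^m(F_l-\E F)\Big\|_{L^p}\le C_p\sqrt m\,\|F\|_{L^{2p}},\qquad p\ge2 .
\end{equation}

\section{Estimation procedure at high frequency}\label{s:high}

Suppose that $n\Delta^2\le1$, and fix $x$. We combine thresholding with a local polynomial fit whose window adapts to the gaps in the data.

To estimate $a(x)$, call cell $i$ \emph{eligible} if $|\Delta_iX|>\Delta^{1/4}$, take $\Delta_iX$ as its response, and set $r=\Delta$. To estimate $\sigma^2(x)$, call it eligible if $|\Delta_iX|\le\Delta^{1/4}$, take $(\Delta_iX)^2/\Delta$ as its response, and set $r=1$. In both cases let
$$h_0=n^{-1/(2s+1)}\vee(rn)^{-1},\qquad h_j=2^jh_0,\qquad m_j=\lceil2^{2j/3}rnh_0\rceil,$$
for the integers $j\ge0$ such that $h_j\le\sqrt{h_0}$.

At scale $j$, for each $l=0,\dots,s-1$, keep the first $m_j$ eligible cells with $X_{t_i}\in I_{j,l}:=x+h_j[2l,2l+1]$. The scale is \emph{complete} if all $s$ quotas are filled. At the first complete scale, fit a polynomial in $X_{t_i}$ of degree $s-1$ to the kept responses by least squares. The estimator is its value at $x$, clipped to $[-L^2,L^2]$. It is $0$ if no scale is complete.

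\begin{theorem}\label{th:high}
Suppose that Assumption \ref{a:per} or Assumption \ref{a:line} holds, and that $n\Delta^2\le1$. Then
\begin{align*}
\E(\w a(x)-a(x))^2&\le C\big(n^{-2s/(2s+1)}+T^{-2s}\big)&&\text{if }T\ge1,\\
\E(\w\sigma^2(x)-\sigma^2(x))^2&\le Cn^{-2s/(2s+1)}&&\text{if }T\ge\log^3n .
\end{align*}
Under Assumption \ref{a:per}, $C$ is uniform in $x$ and $\theta$. Under Assumption \ref{a:line}, it depends on the model and on $x$.
\end{theorem}

This answers the question of \cite{ADGL} in their model. Neither the jump times nor an estimator of the intensity is used, and the sign of $a$ is recovered.

\section{Estimation procedure at lower frequencies}\label{s:all}

\subsection{Contrast function}

Fix smooth $1$-periodic functions $\chi,\varphi,\iota$ as follows. The function $\chi$ takes values in $[0,1]$, vanishes on $[-\frac1{4L},\frac1{4L}]$ and equals $1$ on $[\frac1{2L},1-\frac1{2L}]$. The function $\varphi$ is supported in $[-\frac1{4L},\frac1{4L}]$ modulo $1$, and $\varphi(z)=z$ near $0$. Finally $\iota(z)=z\chi(z)$ on $[0,1)$. For a candidate $\theta$, define
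\begin{align*}
\rho_0(x,y)&=\chi(y-x),&\rho_b(x,y)&=\varphi(y-x)-\Delta b(x),\\
\rho_v(x,y)&=\varphi(y-x)^2-2\Delta v(x),&\rho_a(x,y)&=\iota(y-x)-a(x)\chi(y-x).
\end{align*}
We discard the last incomplete block, so that $q$ divides $n$. With $\delta_x$ the Dirac mass on $\T$, set
$$\w\pi=\frac1n\sum_{i<n}\delta_{X_{t_i}},\qquad
\w\Phi^\bullet=\frac1T\sum_{i<n}\rho_\bullet(X_{t_i},X_{t_{i+1}})\,\delta_{X_{t_i}},\qquad
\w\Psi=\frac1T\sum_{i<n}\chi(\Delta_iX)\,\delta_{X_{t_{i+1}}},$$
for $\bullet\in\{0,b,v,a\}$. Let $\w N_l$ be the sum of the $\chi(\Delta_iX)$ over block $l$. Let $\w\m$ be the average over $l$ of the vectors $(\w N_l,\w N_l\w N_{l+1},\w N_l\w N_{l+2})$. We collect all these statistics in a vector $\w{\mathbf S}_\theta$, and we drop the hats to denote their expectations.

Let $\eps=\sqrt\Delta$, and let $K\ge1$ be a resolution parameter. We use the norms
$$|f|_{-r}=\big\|(1-K^{-2}\partial^2)^{-1/2}(1-\Delta\partial^2)^{-r/2}f\big\|,\qquad r=0,1,2 .$$
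The first factor damps the frequencies above $K$. The second one reflects the blur over one cell. Set
$$\|\mathbf S\|_K=|\m|+|\pi'|_{-1}+|\Phi^0|_0+|\Psi|_0+|\Phi^b|_0+\eps^{-1}\big(|\Phi^v|_0+|\Phi^a|_0\big).$$
The contrast function is $\gamma_n(\theta)=\|\w{\mathbf S}_\theta-\E_\theta\w{\mathbf S}_\theta\|_K$.

\begin{proposition}\label{p:var}
For $T\ge1$ and $\theta\in\Theta$, we have $\E_\theta\gamma_n(\theta)^2\le CK/T$.
\end{proposition}

\subsection{Stability}

For $\theta,\tilde\theta\in\Theta$, write $\delta b=\tilde b-b$, and similarly for the other quantities. Set $w=\delta v'-\delta b$ and
$$D=d(\eta,\tilde\eta)+|\delta b|_{-2}+|w|_{-1}+\eps^{-1}\big(|\delta v|_{-1}+|\delta a|_{-1}\big).$$

\begin{theorem}\label{th:stab}
For all $\Delta\le\Delta_0$, $K\ge1$ and $\theta,\tilde\theta\in\Theta$,
$$D\le C\,\big\|\E_{\tilde\theta}\w{\mathbf S}_\theta-\E_\theta\w{\mathbf S}_\theta\big\|_K .$$
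In particular, the law of $(X_{i\Delta})_{i\ge0}$ determines $b$, $\sigma$, $a$ and the law of $N$.
\end{theorem}

\subsection{Minimum contrast estimator}

We choose
\begin{equation}\label{K}
K=K_n:=\big\lceil n^{1/(2s+1)}\wedge(n/\Delta)^{1/(2s+3)}\big\rceil .
\end{equation}
Let $\w\theta\in\Theta$ be a measurable choice with $\gamma_n(\w\theta)\le\inf_\Theta\gamma_n+1/n$.

\begin{theorem}\label{th:low}
For $n^{-1/2}\le\Delta\le\Delta_0$ and $\theta\in\Theta$,
$$\E_\theta\|\w a-a\|^2+\E_\theta\|\w\sigma^2-\sigma^2\|^2\le CK_n^{-2s}.$$
Moreover $\E_\theta\|\w b-b\|^2\le C(K_n^2+\Delta^{-1})K_n^{-2s}$ and $\E_\theta\, d(\w\eta,\eta)^2\le CK_n/T$.
\end{theorem}

\section{Minimax rates}\label{s:minimax}

\begin{theorem}\label{th:minimax}
Let $\Delta\le\Delta_0$ and $T\ge1$. With the infimum taken over all functions of $(X_{t_i})_{i\le n}$,
$$\inf_{\w a}\sup_{\theta\in\Theta}\E_\theta\|\w a-a\|^2\asymp T^{-2s}+n^{-2s/(2s+1)}+(\Delta/n)^{2s/(2s+3)}.$$
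If in addition $T\ge\log^3n$, then
$$\inf_{\w\sigma^2}\sup_{\theta\in\Theta}\E_\theta\|\w\sigma^2-\sigma^2\|^2\asymp n^{-2s/(2s+1)}+(\Delta/n)^{2s/(2s+3)}.$$
\end{theorem}

\paragraph{Rates of convergence.} Table \ref{tab} lists the rates for $\Delta\asymp n^{-\gamma}$. Outside the last regime, $a$ is estimated as accurately as $\sigma^2$, although only a fraction of order $\Delta$ of the cells contain a jump. At a fixed step, both functions have the rate found in \cite{GHR} for the volatility of a diffusion without jumps.

\begin{table}[h]\centering
\begin{tabular}{c|c|c}
&Jump function&Volatility\\\hline
$0\le\gamma\le\frac2{2s+1}$&$(\Delta/n)^{s/(2s+3)}$&$(\Delta/n)^{s/(2s+3)}$\\[2pt]
$\frac2{2s+1}\le\gamma\le\frac{2s}{2s+1}$&$n^{-s/(2s+1)}$&$n^{-s/(2s+1)}$\\[2pt]
$\frac{2s}{2s+1}\le\gamma<1$&$(n\Delta)^{-s}$&$n^{-s/(2s+1)}$
\end{tabular}
\caption{Minimax rates.}\label{tab}
\end{table}

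\section{Discussion}\label{s:disc}

The jump function can be estimated from the sampled path alone, at rate \eqref{rate}, from very high frequencies down to a fixed step. Some questions remain.

The constant $\Delta_0$ comes from a perturbation argument, and we do not know whether the model is identified at every larger step. For $\Delta>n^{-1/2}$ we use periodicity, a univariate Hawkes process and $s\ge9$; we have not optimized this last value. The lower bound for $a$ is proved in the Poisson submodel of $\Theta$. Both estimators use the value of $s$, so adaptation in the spirit of \cite{ADGL} remains to be done. Finally, we do not address the numerical computation of $\w\theta$.

\section{Proofs}\label{s:proofs}

\subsection{Proof of Theorem \ref{th:high}}

We treat both estimators together. Since they are clipped, we may assume that $n$ and $T$ are large. Let $E_i$ be the event that cell $i$ is eligible. Let $\xi_i$ be its response minus the target function at $X_{t_i}$, and let $\lambda_i$ be the total intensity just after $t_i$.

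We use two standard bounds on the transition density of the diffusion without jumps \cite[Proposition 1.2]{Gob}. At arrival points near $x$ it is at most $C(1+t^{-1/2})$, for any starting point. On compact sets it is bounded below for $1/2\le t\le2$.

\paragraph{One cell.} If $X_{t_i}$ is near $x$ and $\Delta\lambda_i\le1$, then
\begin{equation}\label{cell}
\begin{gathered}
\P(E_i\mid\F_{t_i})\ge r/C,\qquad|\E[\xi_i\one_{E_i}\mid\F_{t_i}]|\le Cr\Delta(1+\lambda_i)^2,\\
\E[\xi_i^2\one_{E_i}\mid\F_{t_i}]\le Cr^2(1+\lambda_i)^2 .
\end{gathered}
\end{equation}
To see this, condition also on $N$, and let $k$ be the number of jumps in the cell. For $k\le1$, the threshold classifies the cell correctly except with probability $O(\Delta^p)$, for every $p$. For $k=1$, It\^o's formula shows that $\Delta_iX-a(X_{t_i})$ has mean and second moment $O(\Delta)$. For $k=0$, the variable $(\Delta_iX)^2/\Delta-\sigma^2(X_{t_i})$ has mean $O(\Delta)$ and second moment $O(1)$. For $k\ge2$, the second moment of $\Delta_iX$ is $O(k^2)$, and an eligible response for $\sigma^2$ is at most $\Delta^{-1/2}$. Finally, given $\F_{t_i}$, we have $\P(k=0)\ge1/C$, $\P(k=1)\asymp\Delta\lambda_i$ and $\E[k^2\one_{k\ge2}]\le C\Delta^2(1+\lambda_i)^2$. This proves \eqref{cell}.

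We also have
\begin{equation}\label{dens}
\E\big[(1+\lambda_i)^2\one_{I_{j,l}}(X_{t_i})\big]\le Ch_j .
\end{equation}
Here we follow the proof of \cite[Lemma 2.2]{ADGL}. Given $N$, the density of $X_{t_i}$ near $x$ is at most $C(1+\ell^{-1/2})$, where $\ell$ is the time since the last jump. Since $\P(\ell\le t)\le Ct$, H\"older's inequality gives \eqref{dens}. Under Assumption \ref{a:per}, positions are read modulo $1$ throughout.

\paragraph{Filling the quotas.} Cut time into stretches of $\lceil1/\Delta\rceil$ cells. Fix a compact set of stationary probability at least $3/4$. At least half of the stretches start in this set, except with probability $Ce^{-\sqrt T/C}$. This follows from Berbee's coupling and Hoeffding's inequality along progressions of step $\lceil\sqrt T\rceil$.

Consider a stretch that starts in this set, and condition on the past. Take a cell $i$ in its second half. With probability at least $h_j\Delta/C$, there is no earlier jump in the stretch, $X_{t_i}\in I_{j,l}$, and the cell has exactly one jump and is eligible for $a$. These events are disjoint. So the stretch provides an eligible cell for $a$ with probability at least $h_j/C$.

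For $\sigma^2$, the stretch has no jump with probability at least $1/C$. In that case, the number of $X_{t_i}\in I_{j,l}$ in its second half has mean at least $h_j/(C\Delta)$ and second moment at most $C(h_j/\Delta)^2$. By the Paley--Zygmund inequality, the stretch provides $h_j/(C\Delta)$ eligible cells with probability at least $1/C$.

Now $m_j/(rnh_j)\le2^{1-j/3}$, and $Th_j\ge2^j$ when $r=\Delta$. Chernoff's bound for adapted indicators gives, for $j$ larger than a constant,
\begin{equation}\label{quota}
\P(\text{scale $j$ is incomplete})\le Ce^{-2^j/C}+Ce^{-\sqrt T/C}.
\end{equation}

\paragraph{Conclusion.} Let $z_i$ be the vector of the powers $0,\dots,s-1$ of $(X_{t_i}-x)/h_j$. At a complete scale, the kept points form $m_j$ groups with one point in each $I_{j,l}$. The Vandermonde matrix of each group has a bounded inverse, so the Gram matrix is at least $m_j/C$ times the identity. By Taylor's formula, the error at this scale is at most
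$$C\big(h_j^s+|Z_j|/m_j\big),\qquad Z_j=\sum_{i\text{ kept}}z_i\xi_i .$$

Let $\delta=1/(20s)$. Outside an event of probability $O(1/n)$, all the $\lambda_i$ are at most $n^\delta$, so we may insert $\one_{\lambda_i\le n^\delta}$ in $Z_j$. Cell $i$ is kept on the intersection of $E_i$ with an $\F_{t_i}$-measurable event. By \eqref{cell} and \eqref{dens}, the martingale part of $Z_j/m_j$ has second moment at most
$$Cr^2nh_j/m_j^2\le C2^{-j/3}/(nh_0).$$
The predictable part of $Z_j$ is at most $C\Delta n^{2\delta}$ times the compensator of the number of kept cells. This number is at most $sm_j$, so its compensator has second moment at most $4(sm_j)^2$.

A scale $j\ge1$ is used only if scale $j-1$ is incomplete. Summing over the $O(\log n)$ scales with \eqref{quota}, we bound the risk by
$$C\big(h_0^{2s}+(nh_0)^{-1}+\Delta^2n^{4\delta}\log n+e^{-\sqrt T/C}\big).$$
Both claims follow, since $\Delta^2\le1/n$. \qed

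\subsection{Expansion over one cell}

\paragraph{The norms.} The dual norm of $|\cdot|_{-r}$ is equivalent, with absolute constants, to a positive linear combination of $\|\cdot\|_0,\dots,\|\cdot\|_{r+1}$. So an operator bounded on $H^0,\dots,H^{-r-1}$ is bounded for $|\cdot|_{-r}$, uniformly in $K$ and $\Delta$. This applies to $J$, $J^*$, their inverses, and the operators $U$ of Lemma \ref{l:op}. In the same way, if $U$ has duration $t\le\Delta$,
\begin{equation}\label{norms}
|mf|_{-r}\ls\|m\|_{r+1}|f|_{-r},\qquad|Uf|_0\ls B^{k}\,\frac\Delta t\,|f|_{-2}.
\end{equation}
We also have $\|f\|_{-3}\le|f|_{-2}$ and
\begin{equation}\label{split}
|f|_{-1}^2=|f|_{-2}^2+\Delta|f'|_{-2}^2 .
\end{equation}

\paragraph{The jump times.} Given $Y_0=y$, the likelihood that the jumps in $(0,\Delta]$ are exactly $u=(u_1<\dots<u_k)$ is
$$\ell_u(y)=\prod_{l\le k}\lambda_{u_l}\,\exp\Big(-\int_0^\Delta\lambda_t\,dt\Big),\qquad\lambda_t=\zeta+cye^{-\alpha t}+c\sum_{u_l<t}e^{-\alpha(t-u_l)} .$$
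Set $\|G\|_*=\max_{l\le5}\sup_{y\ge0}e^{-\kappa y}|G^{(l)}(y)|$. Since $(1+y+k)^k\le C^{k+1}k!\,e^{\kappa y}$, differentiation gives
\begin{equation}\label{ell}
\|\ell_u\|_*+\sum_l\|\partial_{u_l}\ell_u\|_*\le C^{k+1}k!,\qquad\|\ell_\emptyset-1\|_*+\|\ell_{(u_1)}-\lambda\|_*\ls\Delta .
\end{equation}
We write $\nu_u=\pi_{\ell_u}$, and $U_u$ for the corresponding operator $U_{0,\Delta}$. The symbol $\int du$ means the sum over $k\ge0$ of the integrals over $0<u_1<\dots<u_k<\Delta$. This simplex has volume $\Delta^k/k!$, so all the series below are dominated by $\sum_k(C\Delta)^k$.

For an operator $Q$ and a function $F(x,y)=\sum_je_j(x)F_j(y)$, define
$$(Q\diamond F)(x)=\big(QF(x,\cdot)\big)(x)=\sum_je_j(x)\,QF_j(x),\qquad[F]=\sum_j(1+j^4)\|F_j\|_7 .$$
The norm $[F]$ is bounded by the norm of $F$ in $H^5_x(H^7_y)$. With $\check\chi_\nu(y,x)=\chi(y-x)\nu(x)$, the expectations of our statistics are
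\begin{equation}\label{series}
\Phi^\bullet=\frac1\Delta\int\nu_u\,(U_u\diamond\rho_\bullet)\,du,\qquad\Psi=\frac1\Delta\int U_u^*\diamond\check\chi_{\nu_u}\,du .
\end{equation}

In $H^1$ we have $S_\Delta f=f+\Delta Af+O(\Delta^2\|f\|_5)$ and $U_{(u_1)}f=Jf+O(\Delta\|f\|_3)$. When $\rho$ and $U_u$ are built from the same coefficients, it follows that
\begin{equation}\label{centred}
\|U_u\diamond\rho\|_1\le
\begin{cases}C^{k+1}\Delta^{(2-k)_+}&\text{for }\rho=\rho_b,\rho_v,\rho_a,\rho_v^2,\rho_a^2,\\
C^{k+1}\Delta^{(1-k)_+}&\text{for }\rho=\rho_0,\rho_0^2,\rho_b^2 .\end{cases}
\end{equation}

Finally, consider $Q_0f(x)=S_\Delta[\chi(\cdot-x)f](x)$, which describes a false detection. By the Gaussian upper bound, its kernel is $O(e^{-1/(C\Delta)})$. Expanding $\chi$ in Fourier series shows that $Q_0$ is bounded on $H^{\pm7}$. By interpolation,
\begin{equation}\label{false}
\|Q_0f\|_r+\|Q_0^*f\|_r\ls\Delta^2\|f\|_r,\qquad|r|\le5 .
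\end{equation}

\subsection{Proof of Proposition \ref{p:var}}

Say that a functional $\Sigma$ of the block $[0,\tau]$ has \emph{size} $\varsigma$ if $\|\Sigma\|_{L^2}\ls\varsigma$ and $|\E[\Sigma\mid\F_{-\tau_0}]|\ls\varsigma V(Y_{-\tau_0})$. By Lemma \ref{l:erg}, its covariance with its $l$-th shift is $O(\varsigma^2e^{-l/C})$. So the average of $m$ shifts has variance $O(\varsigma^2/m)$. We claim that, for every test function $\psi$, the block sums defining our statistics have the following sizes:
\begin{equation}\label{sizes}
\begin{array}{c|c|c}
\langle\w\Phi^0,\psi\rangle,\ \langle\w\Phi^b,\psi\rangle,\ \langle\w\Psi,\psi\rangle&\langle\w\Phi^v,\psi\rangle,\ \langle\w\Phi^a,\psi\rangle,\ \langle\bar\Phi^b,\psi\rangle&\langle\w\pi,\psi'\rangle\\\hline
\|\psi\|&\eps\|\psi\|&\|\psi\|+\eps\|\psi'\|
\end{array}
\end{equation}
Here $\bar\Phi^b$ is defined like $\w\Phi^b$, with $\rho_b(X_{t_i},X_{t_{i+1}})$ replaced by $(U_{t_i,t_{i+1}}\diamond\rho_b)(X_{t_i})$. It has the same expectation as $\w\Phi^b$, and it will be needed in the next proof.

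Let $\Sigma$ be the sum over a block of the shifts of a functional $\xi$ of one cell. Suppose that $|\E[\xi\mid\F_0]|\le e^{\kappa Y_0}f(X_0)$. Splitting off the martingale part gives $\|\Sigma\|_{L^2}\ls\sqrt q\,\|\xi\|_{L^2}+q\|f\|$. Lemmas \ref{l:op} and \ref{l:erg} give $P_t(e^{\kappa y}f)\ls\|f\|V$ for $t\ge\tau_0$. Hence $\Sigma$ has size $\eps^{-1}\|\xi\|_{L^2}+\Delta^{-1}\|f\|$.

By \eqref{ell} and \eqref{centred}, the pair $(\|\xi\|_{L^2},\|f\|)$ is of order $(\eps,\Delta)\|\psi\|$ for $\w\Phi^0$ and $\w\Phi^b$. It is of order $(\Delta,\Delta^2)\|\psi\|$ in the second column of \eqref{sizes}. For $\w\Psi$ it is of order $(\eps,\Delta)\|\psi\|$: use the kernel bound on $Q_0$ for $k=0$, and the bounds of Lemma \ref{l:op} on $\|U_u^*\nu_u\|_1$ and $\|U_u|\psi|\,\|$ for $k\ge1$.

For the last column, $\xi=\Delta\psi'(X_0)$. By Lemma \ref{l:op}, the operator $(1-t\partial^2)U_{0,t}(1-t\partial^2)$ has norm $O(B^{N(0,t]})$ on $L^2$. Hence, for $0\le t\le\tau$,
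$$|\E[\psi'(X_0)\psi'(X_t)]|=|\E\langle p_0\psi',U_{0,t}\psi'\rangle|\ls\|(1-t\partial^2)^{-1}\psi'\|^2 .$$
For $j\neq0$ we have $\sum_{i\ge0}(1+i\Delta j^2)^{-2}\le1+(\Delta j^2)^{-1}$. Therefore $\E\Sigma^2\ls\Delta\|\psi'\|^2+\|\psi\|^2$. Also $|P_t\psi'|\ls\|\psi\|V$ for $t\ge\tau_0$. This proves \eqref{sizes}.

We apply \eqref{sizes} to the trigonometric basis and use $\sum_j(1+j^2/K^2)^{-1}\ls K$. This bounds every term of $\gamma_n(\theta)$ except $\w\m$. A cell without jump has $\chi(\Delta_iX)=0$ except with probability $Ce^{-1/(C\Delta)}$. So $\w N_0$ has bounded moments of every order, and \eqref{ros} gives $\E|\w\m-\m|^2\ls1/T$. \qed

\subsection{Proof of Theorem \ref{th:stab}}

We pass from $\theta$ to $\tilde\theta$ through $\theta^\circ=(b,\sigma,a,\tilde\eta)$. The next three lemmas are proved in the Appendix. The first one deals with the change of the Hawkes parameters.

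\begin{lemma}\label{l:eta}
The differences between the expectations of the statistics $\w{\mathbf S}_\theta$ under $\theta^\circ$ and under $\theta$ satisfy
$$\|\E_{\theta^\circ}\w{\mathbf S}_\theta-\E_\theta\w{\mathbf S}_\theta\|_K+\eps^{-1}|\E_{\theta^\circ}\w\Phi^b-\E_\theta\w\Phi^b|_0\ls d(\eta,\tilde\eta)\ls|\E_{\theta^\circ}\w\m-\E_\theta\w\m| .$$
\end{lemma}

From now on, $\delta\Phi^\bullet,\delta\Psi,\delta\m$ and $\delta\pi_G$ denote the value under $\tilde\theta$ minus the value under $\theta^\circ$. These two models can be driven by the same $N$.

\begin{lemma}\label{l:inv}
We have $|\delta\pi_G|_0\ls\|G\|_*D$ and $|\delta\m|\ls|\delta b|_{-2}+\eps D$.
\end{lemma}

The third lemma isolates the leading term of the perturbation over one cell. Let $\mathsf A=\Delta^{-1}\int_0^\Delta\tilde S_t\,dt$.

\begin{lemma}\label{l:exp}
We have $|\mathsf Af|_0\asymp|f|_{-2}$. Suppose moreover that $|\delta Af|_{-2}+|\delta Jf|_{-2}\le\mathsf a\|f\|_5$ for all $f$. Let $F_u$ and $F^1$ be functions on $\T^2$ with
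$$[F_u]+\sum_l[\partial_{u_l}F_u]\le C^{k+1}k!,\qquad[F_{(u_1)}-F^1]\le C\Delta .$$
Then
$$\Big|\frac1\Delta\int\delta U_u\diamond F_u\,du-\mathsf A\big(\delta A\diamond F_\emptyset+\delta J\diamond F^1\big)\Big|_0\ls\eps\,\mathsf a .$$
The same statements hold when all the operators are replaced by their adjoints.
\end{lemma}

We shall use the explicit formulas
\begin{equation}\label{delta}
\begin{aligned}
\delta Af&=\delta v\,f''+\delta b\,f',&\qquad\delta Jf&=\delta a\int_0^1f'(g+t\,\delta a)\,dt,\\
\delta A^*f&=(fw+f'\delta v)',&\delta J^*f&=-\big((m_f\,\delta a)\circ g^{-1}\big)'=-J^*(m_f\,\delta a)',
\end{aligned}
\end{equation}
where $m_f=\int_0^1(\tilde J^*f)(g+t\,\delta a)\,dt$. For the last one, let $F$ be a primitive of $f$ on $\R$, so that $J^*f=(F\circ g^{-1})'$. At the point $g(x)$, the function $F\circ\tilde g^{-1}-F\circ g^{-1}$ equals $-\int_{g(x)}^{\tilde g(x)}\tilde J^*f=-m_f(x)\delta a(x)$.

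Let $\mathcal E$ be the norm on the right-hand side of Theorem \ref{th:stab}, and put $\mathcal R=\mathcal E+\eps D$. We show that each term of $D$ is $O(\mathcal R)$. This proves the theorem when $\Delta_0$ is small.

\paragraph{Step 1: the measures $\Phi^\bullet$.} By \eqref{norms} and \eqref{delta}, Lemma \ref{l:exp} applies with $\mathsf a\ls|\delta b|_{-2}+\eps D$. Take $F_u=\tilde\nu_u(x)\rho_\bullet(x,y)$ and $F^1=\tilde\pi_\lambda(x)\rho_\bullet(x,y)$. Its hypotheses hold by \eqref{ell} and Lemma \ref{l:erg}. From \eqref{series} we get, in the norm $|\cdot|_0$,
$$\delta\Phi^\bullet=\frac1\Delta\int\delta\nu_u\,(U_u\diamond\rho_\bullet)\,du+\mathsf A\big(\tilde\nu_\emptyset\,\delta A\diamond\rho_\bullet+\tilde\pi_\lambda\,\delta J\diamond\rho_\bullet\big)+O\big(\eps|\delta b|_{-2}+\Delta D\big).$$
For $\bullet=b,v,a,0$, the argument of $\mathsf A$ equals $\tilde\nu_\emptyset\delta b$, $\,2\tilde\nu_\emptyset\delta v$, $\,\tilde\pi_\lambda\delta a$ and $0$ respectively. The functions $\tilde\nu_\emptyset$ and $\tilde\pi_\lambda$ are bounded below, and bounded in $H^7$.

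Lemma \ref{l:inv} gives $|\delta\nu_u|_0\le C^{k+1}k!\,D$. So for $\bullet=b,v,a$ the first term is $O(\Delta D)$, by \eqref{centred}. For $\bullet=0$ it is $\delta\pi_\lambda+O(\Delta D)$, by \eqref{ell}, \eqref{false} and $U_{(u_1)}\diamond\rho_0=1+O(\Delta)$. Therefore
\begin{gather}
|\delta b|_{-2}\ls|\delta\Phi^b|_0+\eps D,\qquad|\delta\pi_\lambda|_0\ls|\delta\Phi^0|_0+\eps D,\label{f1}\\
|\delta v|_{-2}+|\delta a|_{-2}\ls|\delta\Phi^v|_0+|\delta\Phi^a|_0+\eps|\delta b|_{-2}+\Delta D.\label{f2}
\end{gather}

\paragraph{Step 2: the drift and the Hawkes parameters.} Lemma \ref{l:eta} gives $|\delta\Phi^b|_0\ls\mathcal E+\eps\,d(\eta,\tilde\eta)\le\mathcal R$. Hence $|\delta b|_{-2}\ls\mathcal R$. Lemmas \ref{l:eta} and \ref{l:inv} then give $d(\eta,\tilde\eta)\ls\mathcal E+|\delta\m|\ls\mathcal R$. By Lemma \ref{l:eta} again,
\begin{equation}\label{f3}
|\delta\pi'|_{-1}+|\delta\Phi^0|_0+|\delta\Psi|_0+\eps^{-1}\big(|\delta\Phi^v|_0+|\delta\Phi^a|_0\big)\ls\mathcal R .
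\end{equation}
With \eqref{f1} and \eqref{f2}, this yields
\begin{equation}\label{f4}
|\delta\pi_\lambda|_0+\eps^{-1}\big(|\delta v|_{-2}+|\delta a|_{-2}\big)\ls\mathcal R .
\end{equation}
By \eqref{split}, it remains to bound $|w|_{-1}$, $|\delta v'|_{-2}$ and $|\delta a'|_{-2}$.

\paragraph{Step 3: the fine scales of the volatility.} Stationarity gives $A^*\pi+(J^*-I)\pi_\lambda=0$. Take the difference of the two equations and integrate once. By \eqref{delta}, the function
$$\pi w+\pi'\delta v+(\tilde v\,\delta\pi)'-\tilde b\,\delta\pi-(m_{\pi_\lambda}\delta a)\circ g^{-1}+\partial^{-1}(\tilde J^*-I)\delta\pi_\lambda$$
is constant. Since $\delta\pi$ has mean zero, $|\delta\pi|_{-1}\le|\delta\pi'|_{-1}$. By \eqref{f3} and \eqref{f4}, every term after the first is then $O(\mathcal R)$ for $|\cdot|_{-1}$. Also $|\int\pi w|\ls|\delta b|_{-2}+|\delta v|_{-2}\ls\mathcal R$. So $|\pi w|_{-1}\ls\mathcal R$, and thus $|w|_{-1}\ls\mathcal R$. Finally $|\delta v'|_{-2}\le|w|_{-1}+|\delta b|_{-2}\ls\mathcal R$.

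\paragraph{Step 4: the fine scales of the jump function.} From \eqref{series},
$$\delta\Psi=\frac1\Delta\int\tilde U_u^*\diamond\check\chi_{\delta\nu_u}\,du+\frac1\Delta\int\delta U_u^*\diamond\check\chi_{\nu_u}\,du .$$
The first term is $O(|\delta\pi_\lambda|_0+\Delta D)=O(\mathcal R)$. Here we use \eqref{false} for $k=0$, and the Fourier series of $\chi$ together with \eqref{ell} for $k\ge1$.

For the second term we use the adjoint form of Lemma \ref{l:exp}. By \eqref{split} and \eqref{delta}, we may take
$$\eps\,\mathsf a\ls|w|_{-1}+|\delta v|_{-1}+|\delta a|_{-1}\ls\mathcal R .$$
Since $\chi$ vanishes near $0$, we have $\delta A^*\diamond\check\chi_{\nu_\emptyset}=0$. Since $\chi\circ a=\chi\circ\tilde a=1$, we have $\delta J^*\diamond\check\chi_{\pi_\lambda}=\delta J^*\pi_\lambda$. With \eqref{f3} we obtain $|\delta J^*\pi_\lambda|_{-2}\ls\mathcal R$, that is, $|(m_{\pi_\lambda}\delta a)'|_{-2}\ls\mathcal R$. The function $m_{\pi_\lambda}$ is bounded below, and bounded in $H^4$. Hence $|\delta a'|_{-2}\ls\mathcal R+|\delta a|_{-2}\ls\mathcal R$. \qed

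\subsection{Proof of Theorem \ref{th:low}}

Let $\varrho=\sqrt{K/T}$. The choice \eqref{K} gives $K^{-s}\asymp(1+K\eps)\eps\varrho$. Let $D$ and the differences $\delta$ now refer to the pair $(\w\theta,\theta)$. We split the frequencies at $K$ and use the bounds that define $\Theta$. For $f=\delta v$ or $f=\delta a$, this gives
\begin{equation}\label{interp}
\|f\|+K^{-1}\|f\|_1\ls(1+K\eps)\eps(D+\varrho),\qquad\|\delta b\|\ls(1+K\eps)^2(D+\varrho).
\end{equation}

Apply Theorem \ref{th:stab} with the statistics centred at $\w\theta$. Keeping $\w\theta$ frozen in the expectation, we get
$$D\ls\gamma_n(\w\theta)+\|\w{\mathbf S}_{\w\theta}-\E_\theta\w{\mathbf S}_{\w\theta}\|_K .$$
The first term is at most $\gamma_n(\theta)+1/n$. In the second term, changing the centring from $\w\theta$ to $\theta$ modifies three components, by $\delta b\,(\w\pi-\pi)$, $\,2\delta v\,(\w\pi-\pi)$ and $\delta a\,(\w\Phi^0-\Phi^0)$. Put $\Xi=|\w\pi-\pi|_0+|\w\Phi^0-\Phi^0|_0$. By \eqref{norms} and \eqref{interp},
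$$D\le C\big(\gamma_n(\theta)+1/n+\Xi\big)+CK^2\,\Xi\,(D+\varrho).$$

Applying \eqref{ros} to each Fourier coefficient gives $\|\Xi\|_{L^p}\le C_p\varrho$ for every $p$. Since $T\ge\sqrt n$ and $s\ge9$, we have $K^2\varrho\ls n^{5/38-1/4}\le n^{-1/10}$. So $CK^2\Xi\le1/2$ outside an event of probability $O(n^{-2})$, on which the losses are bounded. When $CK^2\Xi\le1/2$, we have $D\ls\gamma_n(\theta)+\Xi+\varrho$. The right-hand side has second moment $O(\varrho^2)$ by Proposition \ref{p:var}. We conclude with \eqref{interp}. \qed

\subsection{Proof of Theorem \ref{th:minimax}}

The upper bounds follow from Theorems \ref{th:high} and \ref{th:low}. For the lower bounds, fix a nonzero $H_*\in C_c^\infty(0,1)$ and a small constant $\varkappa>0$. Let $\phi_t$ be the density of $\mathcal N(0,t)$.

\subsubsection{Lower bound for the jump function}

Take $b=0$, $\sigma=1$, $\zeta=1$ and $c=0$. For $0\le j<K$, let $H_j$ be the periodization of $\varkappa K^{-s-1}H_*(Kx-j)$, and let $h_j=H_j'$. Set
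$$a_\vartheta=\tfrac12+\sum_j\vartheta_jh_j,\qquad\vartheta\in[-1,1]^K .$$
These models belong to $\Theta$, and $1/2\le g'\le2$. Since $\|h_j\|^2\asymp K^{-2s-1}$, a lower bound of order $K$ for the quadratic risk on $\vartheta$ gives one of order $K^{-2s}$ on $a$.

The invariant density solves $\pi=1+2(-\partial^2)^{-1}(J^*-I)\pi$, and the operator on the right has norm less than $1/2$ on $L^2$. Moreover $\partial_{\vartheta_j}J^*f=-(J^*(h_jf))'$. So $\vartheta\mapsto\pi$ is $C^1$ in $L^2$, and
\begin{equation}\label{init}
\|\partial_{\vartheta_j}\pi\|\ls\|h_j\| .
\end{equation}

\paragraph{The term $T^{-2s}$.} Take two vectors in $\{0,1\}^K$ that differ only at $j$. Drive the two processes by the same $(W,N)$, with maximally coupled initial values. If these agree, the paths agree until a jump starts from the support of $h_j$. So the total variation distance is at most $CK^{-s}+T\|\pi\|_\infty/K$. This is less than $1/2$ for $K=\lceil C'T\rceil$ with $C'$ large. Assouad's lemma \cite[Theorem 2.12]{Tsy} concludes.

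\paragraph{The term $K_n^{-2s}$.} Take $K=K_n$. We reveal the number of jumps in each cell, but not their times. Given $k\ge1$ jumps and a starting point $x$, let $z_1,\dots,z_k$ be the positions just before the jumps, and let $z_{k+1}=y$ be the end point. Set
$$d_0=z_1-x,\qquad d_l=z_{l+1}-g(z_l),\qquad R=\sum_{l=0}^k|d_l| .$$
The jump times are uniform. So the density of $(z_1,\dots,z_{k+1})$ is $k!\Delta^{-k}$ times the convolution of the functions $t\mapsto\phi_t(d_l)$, evaluated at $\Delta$. The Laplace transform of this convolution is $(2p)^{-(k+1)/2}e^{-R\sqrt{2p}}$. Hence the density depends only on $R$, and it equals
$$f_k(R)=k\Delta^{-k}\int_0^\infty t^{k-1}\phi_\Delta(R+t)\,dt .$$

The map $(z_l)\mapsto(d_l)$ has Jacobian one. The integrand above is a joint probability density for $(d_0,\dots,d_k,t)$, under which $(R+t)^2/\Delta$ has the $\chi^2_{2k+1}$ law. By the Cauchy--Schwarz inequality in $t$,
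\begin{equation}\label{fisher}
\int\frac{f_k^{(i)}(R)^2}{f_k(R)}\,dz\,dy\le\E\Big[\Big(\frac{\phi_\Delta^{(i)}}{\phi_\Delta}(R+t)\Big)^2\Big]\ls(k/\Delta)^i,\qquad i=1,2,
\end{equation}
where $dz=dz_1\cdots dz_k$.

The transition density $P_k(x,y)=\int f_k(R)\,dz$ satisfies
$$\partial_{\vartheta_j}P_k=-\sum_{l=1}^k\int h_j(z_l)\operatorname{sgn}(d_l)f_k'(R)\,dz .$$
The $h_j$ have disjoint supports, so $\sum_j|\partial_{\vartheta_j}P_k|\ls kK^{-s}\int|f_k'(R)|\,dz$.

We can also integrate by parts in $z_l$. The sign of $d_l$ changes exactly once, $f_k'(R)$ vanishes as $|z_l|\to\infty$, and $|\partial_{z_l}R|\le3$. So the total variation of $z_l\mapsto\operatorname{sgn}(d_l)f_k'(R)$ is at most $6\int|f_k''(R)|\,dz_l$. Since $h_j=H_j'$, this gives $\sum_j|\partial_{\vartheta_j}P_k|\ls kK^{-s-1}\int|f_k''(R)|\,dz$.

By the Cauchy--Schwarz inequality and \eqref{fisher}, these two bounds yield
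$$\sum_j\int\frac{(\partial_{\vartheta_j}P_k)^2}{P_k}\,dy\ls\frac{k^4K^{-2s}}\Delta\Big(1\wedge\frac1{K^2\Delta}\Big).$$
Cells without jumps carry no information, and $\E k^4\ls\Delta$. The enlarged observation is a Markov chain, and its initial law contributes $O(1)$ by \eqref{init}. So the trace of its Fisher information is at most
$$C+CnK^{-2s}\big(1\wedge(K^2\Delta)^{-1}\big)\ls K .$$
Take a smooth product prior on $[-1,1]^K$ that vanishes at the boundary and has finite Fisher information. The van Trees inequality \cite{GL} bounds the Bayes risk below by $K^2$ divided by the sum of the traces of the average information and of the prior information. This is of order $K$.

\subsubsection{Lower bound for the volatility}

Take $a=1/2$, any $\eta$, and $K=8K_n$. For $\vartheta\in\{0,1\}^K$, let $H$ be the $\frac12$-periodic extension of $\varkappa K^{-s-1}\sum_j\vartheta_jH_*(2Kx-j)$. Put $h=H'$ and $\Gamma(x)=x+H(x)$, and set
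$$\sigma=(1+h)\circ\Gamma^{-1},\qquad b=h'\circ\Gamma^{-1}.$$
These models belong to $\Theta$. The map $\Gamma$ preserves each interval $[\frac j{2K},\frac{j+1}{2K}]$. So the squared $L^2$ distance between two volatilities is of order $K^{-2s-1}$ times the Hamming distance.

By periodicity, $X_t=\Gamma(Z_t)+N(0,t]/2$, where $dZ=\psi'(Z)\,dt+dW$ and $\psi=\frac12\log(1+h)$. The invariant law of $X$ is uniform for every $\vartheta$. We may therefore reveal $N$ and study the Markov chain $\Gamma(Z_{t_i})$.

Write $\bar x=\Gamma^{-1}(x)$, $\bar y=\Gamma^{-1}(y)$ and $\bar d=|\bar y-\bar x|$. By Girsanov's formula, the transition density of this chain is
$$P(x,y)=\phi_\Delta(\bar d)\,e^{-\psi(\bar x)-\psi(\bar y)}\;\E\exp\Big(-\frac12\int_0^\Delta(\psi''+\psi'^2)(\omega_t)\,dt\Big),$$
where $\omega$ is a Brownian bridge from $\bar x$ to $\bar y$. The logarithm of the expectation is $-\frac12\int\psi''\ell+O(\varkappa^2K^{4-2s})$, where $\ell$ is the mean occupation density of the bridge.

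The formula for $f_1$ gives $\ell(z)=\int_R^\infty\phi_\Delta/\phi_\Delta(\bar d)$, with $R=|z-\bar x|+|z-\bar y|$. Hence
$$\ell''=-2\delta_{\bar x}-2\delta_{\bar y}+\ell_1,\qquad\ell_1=-4\,\frac{\phi_\Delta'(R)}{\phi_\Delta(\bar d)}\,\one_{R>\bar d}.$$
The Dirac masses cancel the factor $e^{-\psi(\bar x)-\psi(\bar y)}$. The function $\ell_1\ge0$ has integral $4$ and total variation $O(\eps^{-1}(1+\bar d/\eps))$. Since $\psi=h/2+O(h^2)$, we get
$$\log\frac{P(x,y)}{\phi_\Delta(y-x)}=\frac{(y-x)^2-\bar d^2}{2\Delta}-\frac14\int h\,\ell_1+O(\varkappa^2K^{4-2s}).$$

Let $\delta_n=\varkappa K^{-s}(1\wedge(K\eps)^{-1})$. We have $\big|\bar d-|y-x|\big|\ls\|H\|_\infty\wedge(\|h\|_\infty|y-x|)$. We bound $\int h\ell_1$ either directly or by parts. As $s\ge5$, the right-hand side is then $O(\delta_n(1+(y-x)^2/\Delta))$.

So the $\chi^2$ divergence of one transition from that of $\vartheta=0$ is $O(\delta_n^2)$. The Kullback divergence of the whole sample is at most $Cn\delta_n^2\le C\varkappa^2K$. For $\varkappa$ small, the Varshamov--Gilbert bound and \cite[Theorem 2.7]{Tsy} give a lower bound of order $K^{-2s}$. \qed

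\appendix
\section{Appendix}\label{s:app}

\subsection{Proof of Lemma \ref{l:op}}

The operators $A$ and $A^*$ are uniformly elliptic, with coefficients bounded in $C^7$. The usual parabolic energy estimates give $\|S_tf\|_{r'}\le Ct^{-(r'-r)/2}\|f\|_r$ for $0\le r\le r'\le7$ and $t\le1$, and likewise for $S_t^*$. The other indices follow by duality and composition.

The operators $J$ and $J^*f=(f/g')\circ g^{-1}$ are bounded on $H^r$ for $|r|\le7$. One of the $k+1$ intervals between jumps has length at least $(t'-t)/(k+1)$. We use smoothing on that interval and boundedness on the others. \qed

\subsection{Proof of Lemma \ref{l:erg}}

The generator of $(X,Y)$ is
\begin{equation}\label{gen}
\mathcal LF=A_xF-\alpha y\,\partial_yF+\lambda(y)\big(F(g(x),y+1)-F(x,y)\big).
\end{equation}
So $\mathcal Le^{ry}=e^{ry}\big[\zeta(e^r-1)-y(\alpha r-c(e^r-1))\big]$. For $\kappa$ small and $r\in\{2\kappa,8\kappa\}$, this is at most $C-e^{ry}$. This is a Lyapunov condition for $V$ and for $V^4$.

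Now start from $y\le R$ and run for a long time $t_R$. Consider the paths with exactly one jump, at a time $t_R-u$ with $1<u<2$. On them, $Y_{t_R}=ye^{-\alpha t_R}+e^{-\alpha u}$ has a density bounded below on an interval that does not depend on $y$. Given $N$, the density of $X_{t_R}$ on $\T$ is bounded below. So the sets $\{y\le R\}$ are small, uniformly on $\Theta$. The quantitative Harris theorem \cite{HM} gives the first point.

Given $\F_0$, the process $N(0,t]$ is dominated by a birth process with rate $L(1+Y_0+N(0,t))$. Its negative binomial law gives $\E[z^{N(0,t]}\mid\F_0]\le e^{Czt(1+Y_0)}$ when $z\ge1$ and $zt\le1/C$. We fix $\tau_0$ accordingly. For $\kappa$ small, $\exp(\kappa Y_t+\frac\kappa{2L}N(0,t]-Ct)$ is a supermartingale, which gives the tail bound in the second point.

We have $p_t=U^*_{t-\tau_0,t}\,p_{t-\tau_0}$, and probability measures are bounded in $H^{-1}$. Lemma \ref{l:op} bounds $\|p_t\|_7$, and H\"older's inequality then bounds $\|\pi_G\|_7$. With probability at least $1/C$ there is no jump in $(-1,0]$, and in that case $p_0\ge1/C$. Finally $\pi_\lambda\ge\zeta\pi$. \qed

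\subsection{Proof of Lemma \ref{l:eta}}

Keep $(b,\sigma,a)$ fixed. Let $F$ be a functional of $(X,N)$ on three blocks. Suppose that, for every admissible $\eta$ and every $m$, the average $\bar F_m$ of $m$ shifts of $F$ has variance at most $\varsigma^2/m$. We claim that
\begin{equation}\label{CR}
|\E_{\theta^\circ}F-\E_\theta F|\ls\varsigma\,d,\qquad d:=d(\eta,\tilde\eta).
\end{equation}
By subdividing the segment $[\eta,\tilde\eta]$, we may assume that $d$ is small and positive.

Start both models from $(X_0,Y_0)=(0,0)$. The two kernels differ by at most $Cd\,e^{-t/(2L)}$, and both intensities are at least $1/L$. So the Kullback divergence on $[0,t]$ is at most $L\,\E\int_0^t(\lambda_u-\tilde\lambda_u)^2du\le Ctd^2$. On $[t/2,t]$, each law is within $Ce^{-t/C}$ of the stationary one in total variation.

Hence, for some $m\asymp d^{-2}$, the two stationary laws of $\bar F_m$ are within distance $1/2$. Each of them gives mass at least $8/9$ to the interval of radius $3\varsigma/\sqrt m$ around its mean. These two intervals must meet, which proves \eqref{CR}.

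The first inequality of the lemma follows by duality from \eqref{CR} and \eqref{sizes}, with $\bar\Phi^b$ in place of $\w\Phi^b$, and from \eqref{ros} for $\w\m$.

For the second inequality, let $\m^*$ be defined like $\m$, with the true block counts in place of the $\w N_l$. The two kinds of counts differ on three blocks with probability $O(\Delta)$. So the functional whose mean is $\m-\m^*$ has $L^4$ norm $O(\Delta^{1/8})$. By \eqref{ros} and \eqref{CR}, $\m-\m^*$ changes by $O(\Delta^{1/8}d)$ between $\theta$ and $\theta^\circ$. It thus suffices to show that $d\ls\mathsf e:=|\m^*(\tilde\eta)-\m^*(\eta)|$.

Put $\mu=\alpha-c\in[L^{-2},L]$ and $\bar\lambda=\zeta\alpha/\mu$. By Hawkes' formula \cite{Haw}, the block counts have mean $\bar\lambda\tau$, and their covariance at lag $j\ge1$ is
$$\mathsf k_j=\bar\lambda\Big(c+\frac{c^2}{2\mu}\Big)\Big(\frac{1-e^{-\mu\tau}}\mu\Big)^2e^{-(j-1)\mu\tau}.$$
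Thus $|\delta\bar\lambda|+|\delta\mathsf k_1|+|\delta\mathsf k_2|\ls\mathsf e$. Since $\mathsf k_2=e^{-\mu\tau}\mathsf k_1$ and $\mathsf k_1\asymp c$, we get $(c+\tilde c)|\delta\mu|\ls\mathsf e$. In the variables $(\bar\lambda,c,\mu)$ we have $\partial_c\mathsf k_1\ge1/C$ and $|\partial_\mu\mathsf k_1|\ls c$, so $|\delta c|\ls\mathsf e$. We conclude with $\alpha=\mu+c$ and $\zeta=\bar\lambda(1-c/\alpha)$. \qed

\subsection{Proof of Lemma \ref{l:inv}}

Let $\mathsf d=\|\delta b\|_{-3}+\|\delta v\|_{-3}+\|\delta a\|_{-3}$, so that $\mathsf d\le|\delta b|_{-2}+\eps D$. By \eqref{delta}, the operators $\delta A$ and $\delta J$ map $H^5$ to $H^{-3}$ with norm $O(\mathsf d)$. Both vanish on constants.

\paragraph{A weak bound.} Each jump-free interval of a fixed length contracts the oscillation of a function by a fixed factor, and jumps do not increase it. By the tail bound in Lemma \ref{l:erg}, $U_{-t,0}$ contracts oscillations by a random factor $\omega_t$ with $\|\omega_t\|_{L^4}\le Ce^{-t/C}$. Duhamel's formula therefore gives
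$$\langle\delta p_0,f\rangle=\int_{-\infty}^0\langle\tilde p_t,\delta A\,U_{t,0}f\rangle\,dt+\int_{(-\infty,0]}\langle\tilde p_{t^-},\delta J\,U_{t,0}f\rangle\,dN_t .$$
Let $n_j$ be the number of jumps in the window $(-(j+1)\tau_0,-j\tau_0]$ and its two neighbours. For $t$ in this window, Lemmas \ref{l:op} and \ref{l:erg} give
$$\|\tilde p_t\|_3\ls B^{n_j},\qquad\inf_{z\in\R}\|U_{t,0}f-z\|_5\ls B^{n_j}\omega_{(j-1)_+\tau_0}\|f\|_5 .$$
Hence $\|\delta p_0\|_{-5}\ls\mathsf d\sum_j(1+n_j)B^{2n_j}\omega_{(j-1)_+\tau_0}$. By H\"older's inequality,
\begin{equation}\label{weak}
\E\|\delta p_0\|_{-5}^2\ls\mathsf d^2,\qquad\text{and so}\qquad\|\delta\pi_G\|_{-5}\ls\mathsf d\quad\text{if }|G|\le V .
\end{equation}

\paragraph{The bound on $\delta\pi_G$.} By \eqref{gen} and stationarity, $A^*\pi_G+\pi_{G_1}+J^*\pi_{G_2}=0$, where $G_1=-\alpha yG'-\lambda G$ and $G_2=\lambda\,G(\cdot+1)$. Taking differences,
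$$(\tilde v\,\delta\pi_G)''=(\tilde b\,\delta\pi_G)'-\delta\pi_{G_1}-\tilde J^*\delta\pi_{G_2}-\delta A^*\pi_G-\delta J^*\pi_{G_2}.$$
Write $|f|_{(j)}=|(1-\partial^2)^{-j/2}f|_0$, so that $|f|_{(1)}\le|f|_{-1}$. By \eqref{delta}, the last two terms are $O(D)$ for $|\cdot|_{(2)}$, provided $|G|+|G_2|\ls V$. Therefore, for $0\le j\le4$,
$$|\delta\pi_G|_{(j)}\ls D+|\delta\pi_G|_{(j+1)}+|\delta\pi_{G_1}|_{(j+1)}+|\delta\pi_{G_2}|_{(j+1)} .$$
Start from $\|G\|_*\le1$ and iterate five times. All the functions that appear are bounded by $C(1+y)^5e^{\kappa y}\ls V$, so \eqref{weak} concludes.

\paragraph{The bound on $\delta\m$.} Let $Q_if(x)=U_{t_i,t_{i+1}}[\chi(\cdot-x)f](x)$. For $0\le i<j<3q$,
$$\E[\chi(\Delta_iX)\chi(\Delta_jX)\mid N]=\langle p_0,U_{0,t_i}Q_iU_{t_{i+1},t_j}Q_j1\rangle .$$
Let $k_i$ be the number of jumps in cell $i$. By \eqref{false} and the Fourier series of $\chi$, the operator $Q_i$ has norm $O((\Delta+k_i)B^{k_i})$ on $H^5$ and on $H^{-3}$. By Duhamel's formula, over a duration $t$ with $k$ jumps, $\delta U$ maps $H^5$ to $H^{-3}$ with norm $O((t+k)B^k\mathsf d)$. So $\delta Q_i$ does so with norm $O((\Delta+k_i)B^{k_i}\mathsf d)$.

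Changing one factor at a time, we bound the difference of the conditional expectations by
$$C(\Delta+k_i)(\Delta+k_j)\,B^{N(0,3\tau]}\big(\mathsf d\,\|\tilde p_0\|_3+\|\delta p_0\|_{-5}\big).$$
Sum over $i$ and $j$, take expectations, and use Lemma \ref{l:erg} and \eqref{weak}. The result is $O(\mathsf d)$. The first coordinate of $\m$ is treated in the same way. \qed

\subsection{Proof of Lemma \ref{l:exp}}

We use only Lemma \ref{l:op} and the fact that $\tilde A$ is $\tilde v\partial^2$ plus terms of lower order. So the proof also covers the adjoints, after reversing time in the cell.

\paragraph{The operator $\mathsf A$.} Let $\mathsf R=(1-\Delta\tilde A)^{-1}$. Elliptic regularity gives $|\mathsf Rf|_0\asymp|f|_{-2}$. We have $\mathsf A=\mathsf B\mathsf R$, where $\mathsf B=I+\mathsf A-\tilde S_\Delta$.

Suppose first that $\tilde A=\tilde v\partial^2$. This operator is self-adjoint and nonpositive on $L^2(dx/\tilde v)$, with form domain $H^1$. For $z\le0$ we have
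$$1\le1+\frac{e^z-1}z-e^z\le2 .$$
So $\mathsf B$ and $\mathsf B^{-1}$ are bounded on $L^2$ and on $H^{-1}$. By Duhamel's formula, terms of lower order change $\tilde S_t$ by $O(\sqrt t)$ on these spaces. The same conclusion thus holds in general for small $\Delta_0$, and $|\mathsf Af|_0\asymp|f|_{-2}$.

The commutator $[\tilde A,e_j]$ is a differential operator of first order. We have
$$[\tilde S_t,e_j]=\int_0^t\tilde S_{t-t'}[\tilde A,e_j]\tilde S_{t'}\,dt',\qquad[\mathsf R,e_j]=\Delta\,\mathsf R[\tilde A,e_j]\mathsf R .$$
For $t\le\Delta$, the first operator has norm $O(\eps(1+j^4))$ for $|\cdot|_0$. The second has a norm of the same order from $|\cdot|_{-2}$ to $|\cdot|_0$, because $|f'|_{-1}\le\eps^{-1}|f|_0$. Hence
\begin{equation}\label{comm}
|e_j\mathsf Af-\mathsf A(e_jf)|_0\ls\eps(1+j^4)|f|_{-2}.
\end{equation}

For a $C^1$ family $h_t$, write $h_t=(1-\Delta\tilde A)\mathsf Rh_t$ and integrate by parts in $t$. For $t'\le\Delta$, this gives
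\begin{equation}\label{MR}
\Big|\int_0^{t'}\tilde S_th_t\,dt\Big|_0\ls\Delta\sup_t\big(|h_t|_{-2}+\Delta|\partial_th_t|_{-2}\big).
\end{equation}

\paragraph{The expansion.} Let $f_u$ be the $j$-th Fourier coefficient of $F_u$ in its first variable, and let $f^1$ be that of $F^1$. Duhamel's formula reads
$$\delta U_uf_u=\int_0^\Delta\tilde U_{0,t}\,\delta A\,U_{t,\Delta}f_u\,dt+\sum_{l=1}^k\tilde U_{0,u_l^-}\,\delta J\,U_{u_l,\Delta}f_u .$$
We integrate each part over the $k$-th simplex, multiply by $e_j$ and sum over $j$. In the norm $|\cdot|_0$ we obtain the following bounds.
\begin{itemize}
\item The part with $\delta A$ at $t<u_1$ is at most $(C\Delta)^{k+1}\mathsf a$, by \eqref{MR} in $t$.
\item The part with $\delta A$ at $t>u_1$ is at most $(C\Delta)^{k+1}\mathsf a$. This follows from \eqref{norms} and $\iint_{0<u_1<t<\Delta}(\Delta/t)\,du_1dt=\Delta^2$.
\item The part with $\delta J$ at $u_1$ is at most $(C\Delta)^k\mathsf a$, by \eqref{MR} in $u_1$.
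\item The parts with $\delta J$ at $u_l$, $l\ge2$, are at most $(C\Delta)^k\mathsf a$. This follows from \eqref{norms}, $\Delta/u_l\le\Delta/u_2$ and the same double integral.
\end{itemize}
The total is $O(\Delta^2\mathsf a)$, apart from the term $k=0$ and the term with $\delta J$ for $k=1$. These two terms are
$$\int_0^\Delta\tilde S_t\,\delta A\,S_{\Delta-t}f_\emptyset\,dt\qquad\text{and}\qquad\int_0^\Delta\tilde S_t\,\delta J\,S_{\Delta-t}f_{(t)}\,dt .$$
We have $\|(S_{\Delta-t}-I)f\|_5\ls\Delta\|f\|_7$. So, by \eqref{MR}, replacing $S_{\Delta-t}$ by $I$ and $f_{(t)}$ by $f^1$ costs $O(\Delta^2\mathsf a)$ after summation over $j$. What remains is $\Delta\sum_je_j\mathsf A(\delta Af_\emptyset+\delta Jf^1)$. By \eqref{comm}, moving $e_j$ inside $\mathsf A$ costs $O(\Delta\eps\mathsf a)$. \qed

\end{document}
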